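\documentclass[a4paper]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\F}{\ensuremath{\mathbb{F}}}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sph}{sph}
\DeclareMathOperator{\HH}{H}

\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\too}{\longrightarrow}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Satake's argument for the spherical derived Hecke algebra]{Satake's argument for the spherical derived Hecke algebra}
\author{Claude}
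\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The Satake transform embeds the spherical Hecke algebra of a split $p$-adic group into a commutative ring.
We carry this argument over to the derived setting and obtain a short proof of Gehrmann's theorem on the graded-commutativity of the spherical derived Hecke algebra.
\end{abstract}

\maketitle

\subsection*{Introduction}
The derived Hecke algebra is a graded enlargement of the usual Hecke algebra, which Venkatesh uses in \cite{Ve} to relate the cohomology of an arithmetic group in different degrees.
Consider a connected, split reductive group $G$ over a $p$-adic field $F$ whose residue field has $q$ elements.
Its spherical derived Hecke algebra $\mathcal{H}(G)^{\sph}_R$ with coefficients in a commutative ring $R$ is known to be graded-commutative in the following situations:
\begin{itemize}
\item $R=\Z/l^r\Z$, where $l^r$ divides $q-1$ and the prime $l$ does not divide the order of the Weyl group (Venkatesh, see \cite{Ve}, Section 3) and, more generally,
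\item both $p$ and the number of $\F_q$-points of the full flag variety are units in $R$ (Gehrmann, see \cite{Ge}, Theorem 4.5).
\end{itemize}

The purpose of this note is to give a simple proof of the second result in its full generality (see Theorem \ref{theorem}).
Gehrmann's proof is modelled on Gelfand's trick.
It starts from an explicit formula for the product, constructs an anti-automorphism from the Chevalley involution, and shows that it is an automorphism by means of the double coset formula, non-abelian cohomology and the structure of centralizers of $l$-subgroups.
None of these is needed here.

Our model is the other classical proof of commutativity, which is due to Satake (see \cite{Sa} or \cite{Ca}, Theorem 4.1).
Summation over the orbits of a maximal unipotent subgroup $U$ defines a homomorphism to the Hecke algebra of a maximal torus.
It is injective because some $U$-orbit meets the support of a given non-zero function in exactly one point.
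The value at this point is then a coefficient of the transform.

Little changes in the derived setting.
Taking $U$-coinvariants is an exact functor, so it induces a homomorphism of $\Ext$-algebras for formal reasons.
The same $U$-orbit singles out a coefficient of the transform, which is now the restriction of a non-zero cohomology class to the integral points of the torus.
The assumption on the flag variety enters only at the very end, to see that this restriction is not zero.

The ingredients have been used before.
A Satake homomorphism for derived Hecke algebras, with coefficients in which $p$ is invertible among others, was constructed by Ronchetti using groupoids and the universal principal series (see \cite{Ro}, Section 1.1).
He also draws a commutativity statement from it, for $p$-torsion coefficients and the subalgebra generated in degree one.
The idea of defining a derived Satake homomorphism by applying the left adjoint of parabolic induction appears, in characteristic $p$, in the work of Heyer (see \cite{He}, Section 4.3, and also \cite{KP}, Section 4).
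The transfer argument of Lemma \ref{transfer} is that of \cite{Ve}, Lemma 3.7 and \cite{Ge}, Lemma 4.3.
What we add is the observation that Satake's leading term argument proves injectivity in all degrees (see Proposition \ref{injective}).
Our proof does not rely on any result from these papers.

As a by-product, a theorem of Quillen gives some cases that are not covered by \cite{Ge}:
the algebra $\mathcal{H}(\GL_n(F))^{\sph}_{\Z/l\Z}$ is graded-commutative for every prime divisor $l$ of $q-1$, even if $l\leq n$ (see Corollary \ref{GLn}).

\subsection*{Notations}
We fix a prime $p$ and a commutative ring $R$ with $p\in R^{\times}$.
All groups act trivially on $R$.
The free $R$-module on a set $Y$ is denoted by $R[Y]$, and for $y\in Y$ we let
$$e_y\colon R[Y]\too R$$
be the map that extracts the coefficient of $y$.

For a profinite group $H$ and a discrete $H$-module $M$ we write $\HH^{\ast}(H,M)$ for the direct sum of the continuous cohomology groups $\HH^{i}(H,M)$.
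Restriction to a closed subgroup $H'$ is denoted by $\Res^{H}_{H'}$, and the map induced by a homomorphism $f$ of coefficient modules by $f_\ast$.

\section{Split reductive groups}
Let $F$ be a non-archimedean local field with absolute value $|\cdot|$, valuation ring $\mathcal{O}_F$, uniformizer $\varpi$ and residue field $\F_q$ of characteristic $p$.
Let $\underline{G}$ be a split reductive group scheme over $\mathcal{O}_F$ with connected fibres.
We choose a split maximal torus $\underline{T}$ and a Borel subgroup $\underline{B}=\underline{T}\ltimes\underline{U}$ over $\mathcal{O}_F$, and we call the roots occurring in $\underline{U}$ positive.
The groups of $F$-points are denoted by $G$, $T$, $B$ and $U$.
Further, we set
$$K=\underline{G}(\mathcal{O}_F),\qquad A=\underline{T}(\mathcal{O}_F)\qquad\mbox{and}\qquad K_t=K\cap tKt^{-1}\ \mbox{ for } t\in T.$$
Thus, $K_t$ is the stabilizer of $tK\in G/K$ in $K$, and it contains $A$.
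Let $T^-$ be the set of all $t\in T$ with $|\alpha(t)|\geq 1$ for every positive root $\alpha$.

\begin{Pro}[Cartan and Iwasawa decompositions]\label{decompositions}
We have $G=KT^-K$, and the natural map $T/A\to U\backslash G/K$ is bijective.
\end{Pro}
\begin{proof}
The equalities $G=KT^-K$ and $G=UTK$ can be found in Section 4.4 of \cite{BT}.
The map is injective because $B\cap K=\underline{B}(\mathcal{O}_F)$ has image $A$ in $B/U=T$.
\end{proof}

The next lemma is the fact behind the injectivity of the classical Satake transform.
It follows from \cite{BT}, Proposition 4.4.4, but one can also read it off from the minors of a triangular matrix.

\begin{Lem}\label{extremal}
Let $\Sigma\subseteq G/K$ be finite, non-empty and $K$-stable.
Then there is an element $t\in T$ such that the $U$-orbit of $tK$ meets $\Sigma$ exactly in the point $tK$.
\end{Lem}
\begin{proof}
Choose a closed embedding $\underline{G}\into\GL(L)$, where $L$ is a free $\mathcal{O}_F$-module of finite rank $n$.
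Then $K$ is the stabilizer of $L$ in $G$.
For $g\in G$ let $\|g\|_k$ be the largest absolute value of a $k\times k$ minor of $g$ with respect to a basis of $L$.
This is the operator norm of $\bigwedge^k g$, so it is independent of the basis and depends only on $KgK$.
By the Cartan decomposition the function $\|g\|=\prod_{k=1}^{n}\|g\|_k$ attains its maximum on $\Sigma$ at a point $tK$ with $t\in T^-$.

Let $\mu$ be a cocharacter of $\underline{T}$ with $\langle\mu,\alpha\rangle>0$ for all positive roots $\alpha$.
Take a basis of $L$ consisting of weight vectors for $\underline{T}$, with weights $\chi_1,\ldots,\chi_n$, and number it so that the pairs $(|\chi_i(t)|,\langle\mu,\chi_i\rangle)$ are lexicographically non-increasing.
If $\chi_i-\chi_j$ is a non-empty sum of positive roots, then $i<j$.
Hence, $U$ consists of upper triangular unipotent matrices.
Moreover, $t=\diag(t_1,\ldots,t_n)$ with $|t_1|\geq\dots\geq|t_n|$, and so $\|t\|_k=|t_1\cdots t_k|$.

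Since $Ut=tU$, it remains to show that every $u=(u_{ij})\in U$ with $tuK\in\Sigma$ lies in $K$.
For $j\geq k$ the minor of $tu$ with rows $1,\ldots,k$ and columns $1,\ldots,k-1,j$ equals $t_1\cdots t_k\, u_{kj}$.
Therefore, we have
$$\|t\|\ \geq\ \|tu\|\ \geq\ \|t\|\cdot\prod_{k=1}^{n}\max_{j\geq k}|u_{kj}|.$$
As $u_{kk}=1$, each of the maxima is at least $1$ and hence equal to $1$.
Thus, the unipotent matrix $u$ has integral entries, which means that $u\in K$.
\end{proof}

\section{Group cohomology}
Recall that graded-commutativity of a graded ring means that $ab=(-1)^{ij}ba$ whenever $a$ has degree $i$ and $b$ has degree $j$.
We use the following textbook facts about the cohomology of a profinite group $H$ (see \cite{NSW}, Sections I.4--I.6).
\begin{itemize}
\item For a commutative ring $\Lambda$ with trivial action, the cup product makes $\HH^\ast(H,\Lambda)$ a graded-commutative ring.
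For $b\in\HH^\ast(H,\Lambda)$ the maps $a\mapsto a\cup b$ on the cohomology of discrete $\Lambda[H]$-modules commute with connecting homomorphisms.
\item The functor $\HH^\ast(H,\cdot)$ commutes with direct sums.
\item (Shapiro's lemma) If $H$ acts continuously and transitively on a finite set $Y$, and $H_y$ is the stabilizer of $y\in Y$, then
$$(e_y)_\ast\circ\Res^{H}_{H_y}\colon\HH^\ast(H,R[Y])\too\HH^\ast(H_y,R)$$
is an isomorphism.
\item If $P\subseteq H$ is a closed normal pro-$p$ subgroup, then the inflation map $\HH^\ast(H/P,R)\to\HH^\ast(H,R)$ is an isomorphism, because $p\in R^\times$.
\end{itemize}

\begin{Lem}\label{transfer}
If $|\underline{G}(\F_q)/\underline{B}(\F_q)|\in R^\times$, then
$$\Res^{K_t}_{A}\colon\HH^\ast(K_t,R)\too\HH^\ast(A,R)$$
is injective for every $t\in T$.
\end{Lem}
\begin{proof}
The kernel of $K\to\underline{G}(\F_q)$ is a pro-$p$ group.
So inflation identifies our map with restriction from the image $\overline{K}_t\subseteq\underline{G}(\F_q)$ of $K_t$ to $\underline{T}(\F_q)$.
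Followed by corestriction, this is multiplication by $[\overline{K}_t:\underline{T}(\F_q)]$.
That index divides $|\underline{G}(\F_q)/\underline{B}(\F_q)|\cdot|\underline{U}(\F_q)|$, which is a unit in $R$ as $\underline{U}(\F_q)$ is a $p$-group.
\end{proof}

\section{Derived Hecke algebras}
Let $(\Gamma,H)$ be one of the pairs $(G,K)$ and $(T,A)$.
The smooth $R[\Gamma]$-modules, i.e.~those in which every element has an open stabilizer, form an abelian category with enough injectives.
We write $\Ext^\ast_\Gamma$ for its $\Ext$-groups.
Signs are normalized so that the connecting homomorphisms of $\Ext^\ast_\Gamma(N,\cdot)$ are given by left Yoneda multiplication with the class of the short exact sequence.
(Changing the product of a graded ring by the sign $(-1)^{ij}$, or reversing it, has no effect on graded-commutativity.)

\begin{Def}
The \emph{spherical derived Hecke algebras} of $G$ and $T$ are
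$$\mathcal{H}(G)^{\sph}_R=\Ext^\ast_G(R[G/K],R[G/K])\quad\mbox{and}\quad\mathcal{H}(T)^{\sph}_R=\Ext^\ast_T(R[T/A],R[T/A]),$$
equipped with the Yoneda product.
\end{Def}

Evaluation at the trivial coset identifies $\Hom_\Gamma(R[\Gamma/H],M)$ with $M^H$.
Restriction from $\Gamma$ to $H$ is exact, and it preserves injectives because it has the exact left adjoint $R[\Gamma]\otimes_{R[H]}(\cdot)$.
Passing to derived functors we thus get an identification of $\delta$-functors
\begin{align}\label{frobenius}
\Ext^\ast_\Gamma(R[\Gamma/H],M)=\HH^\ast(H,M)
\end{align}
on smooth $R[\Gamma]$-modules $M$.

We will twice use \emph{dimension shifting}:
two families of maps out of the groups \eqref{frobenius} that are defined for all $M$ and commute with connecting homomorphisms are equal as soon as they are equal in degree $0$.
Indeed, if $M\subseteq I$ with $I$ injective, the connecting homomorphism $\HH^{i-1}(H,I/M)\to\HH^{i}(H,M)$ is surjective for all $i\geq 1$.

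The case of the torus is well known.

\begin{Lem}\label{torus}
The algebra $\mathcal{H}(T)^{\sph}_R$ is graded-commutative.
\end{Lem}
\begin{proof}
The group ring $\Lambda=R[T/A]$ is commutative and $A$ acts trivially on it.
Evaluating cocharacters at $\varpi$ gives a splitting $T=A\times T/A$, which turns every smooth $R[T]$-module $M$ into a discrete $\Lambda[A]$-module.
Fix $b\in\Ext^j_T(\Lambda,\Lambda)=\HH^j(A,\Lambda)$.
The Yoneda product $a\mapsto a\circ b$ and the cup product $a\mapsto a\cup b$ are maps $\HH^i(A,M)\to\HH^{i+j}(A,M)$ that commute with connecting homomorphisms.
For $i=0$ both send $a\in M^A$ to $f_\ast(b)$, where $f\colon\Lambda\to M$ is given by $f(s)=sa$.
By dimension shifting they agree.
Hence, $\mathcal{H}(T)^{\sph}_R$ is the cohomology ring $\HH^\ast(A,\Lambda)$.
\end{proof}

\section{Satake's argument}
The $U$-coinvariants $M_U$ of a smooth $R[G]$-module $M$ form a smooth $R[T]$-module, the Jacquet module of $M$.
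We write $\pi\colon M\onto M_U$ for the projection, which is $T$-equivariant.
The functor $M\mapsto M_U$ is exact:
the group $U$ is an increasing union of pro-$p$ groups, and for each of these averaging identifies the right exact functor of coinvariants with the left exact functor of invariants.

By the Iwasawa decomposition we have
$$R[G/K]_U=R[U\backslash G/K]=R[T/A].$$
An exact functor induces maps on $\Ext$-groups that respect Yoneda products and, in particular, connecting homomorphisms.
So we obtain maps
$$\mathcal{S}_M\colon\Ext^\ast_G(R[G/K],M)\too\Ext^\ast_T(R[T/A],M_U),$$
and for $M=R[G/K]$ a homomorphism of graded rings
$$\mathcal{S}\colon\mathcal{H}(G)^{\sph}_R\too\mathcal{H}(T)^{\sph}_R.$$
In terms of \eqref{frobenius} we have
\begin{align}\label{formula}
\mathcal{S}_M=\pi_\ast\circ\Res^K_A\colon\HH^\ast(K,M)\too\HH^\ast(A,M_U).
\end{align}
This follows by dimension shifting, since both sides commute with connecting homomorphisms and send $m\in M^K$ to $\pi(m)$.

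\begin{Pro}\label{injective}
Suppose that $\Res^{K_t}_A\colon\HH^\ast(K_t,R)\to\HH^\ast(A,R)$ is injective for every $t\in T$.
Then $\mathcal{S}$ is injective.
\end{Pro}
\begin{proof}
Let $h$ be a non-zero element of
$$\mathcal{H}(G)^{\sph}_R=\HH^\ast(K,R[G/K])=\bigoplus_{Y}\HH^\ast(K,R[Y]),$$
where $Y$ runs through the $K$-orbits in $G/K$, each of which is finite.
Let $\Sigma$ be the union of the finitely many orbits at which $h$ has a non-zero component.
We view $h$ as an element of the direct summand $\HH^\ast(K,R[\Sigma])$ and choose $t\in T$ as in Lemma \ref{extremal}.
Since $tK$ lies in $\Sigma$, Shapiro's lemma shows that the class
$$c=(e_{tK})_\ast\Res^K_{K_t}(h)\in\HH^\ast(K_t,R)$$
is not zero.
Since $tK$ is the only point of $\Sigma$ that $\pi$ maps to $tA$, we have $e_{tA}\circ\pi=e_{tK}$ on $R[\Sigma]$.
Now \eqref{formula} yields
$$(e_{tA})_\ast\,\mathcal{S}(h)=(e_{tK})_\ast\Res^K_A(h)=\Res^{K_t}_A(c)\neq 0.$$
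Thus, $\mathcal{S}(h)\neq 0$.
\end{proof}

\begin{Thm}[Gehrmann]\label{theorem}
Let $R$ be a commutative ring in which $p$ and $|\underline{G}(\F_q)/\underline{B}(\F_q)|$ are units.
Then $\mathcal{H}(G)^{\sph}_R$ is a graded-commutative ring.
\end{Thm}
\begin{proof}
By Lemma \ref{transfer} and Proposition \ref{injective} it is isomorphic to a graded subring of $\mathcal{H}(T)^{\sph}_R$, and the latter is graded-commutative by Lemma \ref{torus}.
\end{proof}

\begin{Rem}
Let $W$ be the Weyl group of $G$.
By the Bruhat decomposition we have $|\underline{G}(\F_q)/\underline{B}(\F_q)|\equiv|W|\bmod (q-1)$.
So for a prime $l$ dividing $q-1$ and any $r\geq 1$ the theorem applies to $R=\Z/l^r\Z$ precisely if $l\nmid|W|$.
This is Corollary 4.8 of \cite{Ge}.
\end{Rem}

\section{The case $\GL_n$}
The hypothesis of Proposition \ref{injective} may hold even though the transfer argument fails.
We illustrate this for $\underline{G}=\GL_n$ with its diagonal torus, using the following result (see \cite{Qu}, Section 8), which plays no role in the previous sections.

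\begin{Thm}[Quillen]\label{quillen}
Let $l$ be a prime dividing $q-1$.
For every $m\geq 1$ restriction to the diagonal matrices
$$\HH^\ast(\GL_m(\F_q),\Z/l\Z)\too\HH^\ast((\F_q^\times)^m,\Z/l\Z)$$
is injective.
\end{Thm}

\begin{Cor}\label{GLn}
For every $n\geq 1$ and every prime $l$ dividing $q-1$ the algebra $\mathcal{H}(\GL_n(F))^{\sph}_{\Z/l\Z}$ is graded-commutative.
\end{Cor}
\begin{proof}
By Proposition \ref{injective} and Lemma \ref{torus} it suffices to show that $\Res^{K_t}_A$ is injective for all $t=\diag(t_1,\ldots,t_n)$.
After conjugating by a permutation matrix we may assume that $|t_1|\geq\dots\geq|t_n|$.
Let $n_1,\ldots,n_s$ be the multiplicities of the distinct values in this sequence.
The group $K_t$ consists of all $(g_{ij})\in K$ with $|g_{ij}|\leq|t_i/t_j|$.
Its image in $\GL_n(\F_q)$ is therefore the group of block upper triangular matrices of type $(n_1,\ldots,n_s)$, and we get a surjection
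$$K_t\onto\GL_{n_1}(\F_q)\times\dots\times\GL_{n_s}(\F_q)$$
with pro-$p$ kernel.
By inflation and the K\"unneth formula, $\Res^{K_t}_A$ is the tensor product over the field $\Z/l\Z$ of the maps of Theorem \ref{quillen} for $m=n_1,\ldots,n_s$.
Hence, it is injective.
\end{proof}

\begin{Rem}
The map $\mathcal{S}$ is not injective for all coefficient rings.
Take $n=2$ and $R=\Z/l\Z$ with $l$ an odd prime dividing $q+1$.
Then $l$ divides the order of $\GL_2(\F_q)$ but not that of $\underline{T}(\F_q)$.
So $\mathcal{H}(T)^{\sph}_R$ is concentrated in degree $0$, whereas the summand $\HH^\ast(K,R)$ of $\mathcal{H}(G)^{\sph}_R$ is not.
This case lies outside Theorem \ref{theorem}; Gehrmann treats it by a separate computation (see \cite{Ge}, Proposition 5.1).
\end{Rem}

\end{document}
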